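# Holomorphic semigroups for non-divergence elliptic operators with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt and Schätzle proved that a non-divergence elliptic operator with uniformly continuous leading coefficients and bounded lower order terms generates a holomorphic semigroup on $C_0(\Omega)$ if $\Omega$ satisfies a uniform exterior cone condition. We show that holomorphy requires no regularity of the coefficients. We prove a pointwise sectorial resolvent estimate on an arbitrary open set, for measurable leading coefficients and drift in $L^n$. Its constants depend only on the dimension, the ellipticity and the norm of the drift. We obtain holomorphic semigroups on $L^p(\Omega)$, $n\le p\le\infty$, for every open set, and on $C_0(\Omega)$ under a pointwise exterior density condition. Without drift we also obtain maximal regularity. Examples show that the exponent $n$ cannot be lowered and that the angle can be arbitrarily small.

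## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and let
$$Lu=a:D^2u+b\cdot\nabla u+cu,\qquad a:D^2u=\sum_{i,j}a_{ij}\partial_{ij}u,$$
be uniformly elliptic with real coefficients and $c\le0$.

### Previous results

Holomorphy in the supremum norm on smooth domains is classical (Stewart [St], Lunardi [Lu]). Arendt and Schätzle [AS1] proved it for $a\in C(\bar\Omega)$ and $b,c\in L^\infty$, on bounded sets where the Dirichlet problem for $L$ is solvable. This includes sets with the uniform exterior cone property. In 2026 they extended their result to unbounded domains with a local uniform exterior cone condition [AS2]. In $L^p$, holomorphy is known for VMO coefficients [DZ] and for coefficients of small BMO norm [DY]. The sectorial estimates in [St, Lu, AS1, DZ, DY] rest on comparison with constant coefficients and on $W^{2,p}$ estimates, which are unavailable for measurable $a$.

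Two results on $\mathbb R^n$ come closest to ours.

* For measurable $a$ and $b\in L^n$, Krylov [Kr] proved that the associated diffusion semigroups are strong Feller and bounded on $L^p$. He has the estimates (1) and (2) below for *real* $\lambda>0$, even with some exponents below $n$ that depend on the data.
* For $b=c=0$, Escauriaza [Es] proved Gaussian bounds relative to an adjoint solution $W$. Escauriaza, Hidalgo-Palencia and Hofmann [EHH] obtain holomorphy on $L^2(\mathbb R^n,W\,dx)$, with an angle depending only on ellipticity, and Gaussian bounds for time derivatives. They work with qualitatively smooth $a$ and $W\in A_2$.

I know of no holomorphy theorem for general measurable coefficients on domains or with drift. Stinga and Vaughan [SV] assume continuity of $a$ to obtain a semigroup, and they state as open the definition of $(-L)^s$ on bounded domains for measurable $a$.

### Setting

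We assume only that the coefficients are measurable and that
$$a=a^T,\quad \nu I\le a\le\nu^{-1}I,\qquad \sup_{x}\|b\|_{L^n(\Omega\cap B_\rho(x))}\le\beta,\qquad 0\ge c\in L^n_{\rm loc}(\Omega).\tag{H}$$
Here $\nu\in(0,1]$, $\beta<\infty$ and $\rho\in(0,\infty]$. This covers every $b\in L^n+L^\infty$. If $b\in L^n(\Omega)$, as in [AS1], we may take $\rho=\infty$.

Functions are complex valued unless they occur in inequalities, and functions on $\Omega$ are extended by zero. Let $C_*(\Omega)$ be the space of bounded continuous functions on $\mathbb R^n$ that vanish outside $\Omega$. Its subspace $C_0(\Omega)$ consists of those that also tend to $0$ at infinity.

We allow two meanings of the equation $Lu=g$.

**(S) Strong sense.** $u\in W^{2,n}_{\rm loc}(\Omega)$ and $Lu=g$ a.e. in $\Omega$.

**(V) Viscosity sense.** Here $b$ is bounded and $u,g$ are continuous in $\Omega$. Whenever $\zeta\in\mathbb C$, $\varphi\in C^2$ is real, and $\operatorname{Re}(\zeta u)-\varphi$ has a local minimum at $x_0\in\Omega$, we require
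$$\operatorname*{ess\,liminf}_{x\to x_0}\big(a:D^2\varphi+b\cdot\nabla\varphi+c\operatorname{Re}(\zeta u)-\operatorname{Re}(\zeta g)\big)\le0 .$$
In case (V) we always take $\rho=1/\|b\|_\infty$ and $\beta=|B_1|^{1/n}$.

### New results

**Theorem 1.** *There are $\delta\in(0,\pi/2)$ and $\gamma,M>0$, depending only on $n,\nu,\beta$, with the following property. Let $\Omega$ be any open set, assume (H), and let*
$$\lambda\in\Sigma:=\{\lambda\ne0:\ |\arg\lambda|\le\tfrac\pi2+\delta,\ |\lambda|\ge\rho^{-2}\}.$$
*If $u\in C_*(\Omega)$ solves $Lu=\lambda u-f$ in the sense (S) or (V), then*
$$|u(x)|\le M|\lambda|^{-1/2}\Big(\int_\Omega e^{-\gamma|\lambda|^{1/2}|x-y|}|f(y)|^n\,dy\Big)^{1/n}\qquad(x\in\Omega),\tag{1}$$
$$\|u\|_q\le M|\lambda|^{-1+\frac n2(\frac1p-\frac1q)}\|f\|_p\qquad(n\le p\le q\le\infty).\tag{2}$$

Let $E$ be a closed subspace of $L^p(\Omega)$, $n\le p\le\infty$. A *realization* of $L$ in $E$ is a linear operator $A$ in $E$ with $D(A)\subset C_*(\Omega)$ and $Lu=Au$ for all $u\in D(A)$, in one of the two senses. The *strong realization* $L_E$ has domain
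$$D(L_E)=\{u\in E\cap C_*(\Omega)\cap W^{2,n}_{\rm loc}(\Omega):Lu\in E\}.$$
The operator of the main theorem of [AS1] is $L_{C_0(\Omega)}$.

Call $A$ *$\Sigma$-sectorial* if $\lambda-A$ is invertible and $\|\lambda(\lambda-A)^{-1}\|\le M$ for all $\lambda\in\Sigma$. Such an operator generates a holomorphic semigroup of angle at least $\delta$. The semigroup is strongly continuous if $D(A)$ is dense, and bounded holomorphic if $\rho=\infty$ [Lu, Chapter 2].

**Corollary 2.** *If $A$ is a realization of $L$ and $\lambda_0-A$ is surjective for one $\lambda_0\in\Sigma$, then $A$ is $\Sigma$-sectorial. In particular, on any open set, every $C_0$-semigroup on $C_0(\Omega)$ generated by a realization of $L$ is holomorphic.*

This contains the generation theorem of [AS1], because solvability of the Dirichlet problem gives surjectivity in their setting. The bounds no longer depend on $\Omega$, on $c$, or on a modulus of continuity of $a$.

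Existence on $C_0(\Omega)$ needs some boundary regularity, even for the Laplacian. We use the condition
$$\limsup_{r\to0}\frac{|B_r(z)\setminus\Omega|}{|B_r|}>0\qquad\text{for every }z\in\partial\Omega.\tag{D}$$
No uniformity in $z$ or $r$ is required, and $\Omega$ may be unbounded. Every exterior cone condition implies (D).

**Theorem 3.** *Assume (H).*

**(a)** *On every open set $\Omega$ there are $\Sigma$-sectorial operators $A_p$ in $L^p(\Omega)$, $n\le p\le\infty$, whose resolvents are consistent, satisfy (1), and are limits of Dirichlet resolvents of regularized operators. Their semigroups are positive, strongly continuous for $p<\infty$, and contractive for $p=\infty$. Moreover $A_n\varphi=L\varphi$ for $\varphi\in C_c^\infty(\Omega)$.*

**(b)** *If (D) holds, then $D(A_p)\subset C_*(\Omega)$, and the part $A_0$ of $A_\infty$ in $C_0(\Omega)$ is $\Sigma$-sectorial. It generates a positive, contractive, holomorphic $C_0$-semigroup on $C_0(\Omega)$. It extends $L_{C_0(\Omega)}$, and it is a viscosity realization of $L$ if $b$ is bounded.*

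**(c)** *Assume (D) and $b\in L^\infty_{\rm loc}(\Omega)$. Suppose that $n=2$, or that $a$ is locally VMO in $\Omega$ (for instance continuous in $\Omega$). Then $A_0=L_{C_0(\Omega)}$ and $A_p=L_{L^p(\Omega)}$.*

Thus in the plane the main theorem of [AS1] holds verbatim for measurable coefficients. For $n\ge3$ and general measurable $a$, I do not claim that $A_0$ is independent of the approximation; generalized solutions can be non-unique (Nadirashvili [Na]). Corollary 2 applies to every realization regardless. For bounded $\Omega$, Theorem 3 also provides sectorial operators from which the fractional powers asked for in [SV] can be defined.

**Theorem 4.** *Let $b=0$, let $\Omega$ be any open set, and let $n\le p<\infty$ and $1<q<\infty$. Then $u(t)=\int_0^te^{(t-s)A_p}h(s)\,ds$ satisfies*
$$\|u'\|_{L^q(0,\infty;L^p)}+\|A_pu\|_{L^q(0,\infty;L^p)}\le C(n,\nu,p,q)\,\|h\|_{L^q(0,\infty;L^p)}.$$

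The main new step is Lemma 7. If $|u|$ nearly attains its supremum, the Krylov–Safonov growth lemma confines the values of $u$, off a small set, to a neighbourhood of a circular arc. A concave function of $u$ that detects the phase is then a strict supersolution, up to a small error, and this gives a contradiction.

## 2. Tools

Put $\mathfrak b=|b|1_\Omega$ in case (S) and $\mathfrak b\equiv\|b\|_\infty$ in case (V). For real $w$ define
$$\mathcal Pw=\min_{\nu I\le\tilde a\le\nu^{-1}I}\tilde a:D^2w-\mathfrak b|\nabla w| .$$
In case (S), "$\mathcal Pw\le g$" means that $w\in W^{2,n}_{\rm loc}$ and the inequality holds a.e. In case (V), it means that $w,g$ are continuous and the inequality holds in the usual viscosity sense.

We use two known facts. In each, $\mathcal Pw\le g$ near the closure of the largest ball that occurs, and $\mathfrak b$ has $L^n$ norm at most $\beta$ on that ball.

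**(ABP)** There is $C_0=C_0(n,\nu,\beta)$ such that
$$\min_{\bar B_r}w\ge\min_{\partial B_r}w-C_0r\|g^+\|_{L^n(B_r)}.$$

**(GL)** For $\xi\in(0,1)$ there is $H=H(n,\nu,\beta,\xi)\ge1$ such that, if $w\ge0$ in $B_{2r}$ and $|\{w\ge t\}\cap B_r|\ge\xi|B_r|$, then
$$t\le H\Big(\min_{\bar B_r}w+r\|g^+\|_{L^n(B_{2r})}\Big).$$

In case (V), (ABP) is in [CCKS], and (GL) is immediate from the weak Harnack inequality [KS]. In case (S), (ABP) is [GT, Theorem 9.1], and (GL) with $g=0$ is Safonov's growth lemma for $L^n$ drift [Sa].

For completeness, here is the reduction of (GL) to $g=0$ in case (S). Write $\mathcal Pw=\tilde a:D^2w+\tilde b\cdot\nabla w$ with measurable coefficients and $|\tilde b|\le\mathfrak b$. Let $\tilde L_k$ have mollified leading coefficients $\tilde a^k$ and drift $\tilde b1_{\{|\tilde b|\le k\}}$. Then
$$\tilde L_kw\le g_k:=g^++|(\tilde a^k-\tilde a):D^2w|+|\tilde a:D^2w|1_{\{|\tilde b|>k\}},$$
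and $g_k\to g^+$ in $L^n(B_{2r})$. Solve $\tilde L_kv_k=-g_k$ in $B_{2r}$ with zero boundary values [GT, Theorem 9.15]. By (ABP), $0\le v_k\le2C_0r\|g_k\|_n$. Apply the homogeneous case to $w+v_k$ and let $k\to\infty$.

**Lemma 5.** *There is $\kappa=\kappa(n,\nu,\beta)\in(0,1)$ with the following property. Let $\|\mathfrak b\|_{L^n(B_2)}\le\beta$ and $\mathcal Pw\le g$ near $\bar B_2$. Suppose that $w\ge0$ and $g\le-\tau1_{B_1}+h$ in $B_2$, where $\tau>0$ and $h\ge0$. Then*
$$\kappa\tau\le\min_{\bar B_1}w+\|h\|_{L^n(B_2)}.$$

*Proof.* We may take $\tau=1$. Choose $s=s(n,\nu,\beta)\in(0,1)$ so that $B_1$ contains more than $(8C_0\beta)^n$ disjoint balls of radius $s$. On one of them, $B_s(y)$, we have $\|\mathfrak b\|_{L^n(B_s(y))}\le1/(8C_0)$.

Let $\psi(x)=\frac{\nu}{2n}(|x-y|^2-s^2)$. In $B_s(y)$,
$$\mathcal P(w+\psi)\le g+1+\mathfrak b|\nabla\psi|\le h+\tfrac{\nu s}{n}\mathfrak b .$$
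By (ABP), $w+\psi\ge-C_0\|h\|_n-\frac{\nu s^2}{8n}$ there. On $B_{s/2}(y)$ we have $-\psi\ge\frac{3\nu s^2}{8n}$, and hence $w\ge\frac{\nu s^2}{4n}-C_0\|h\|_n$. Now (GL), with $r=1$ and $\xi=(s/2)^n$, gives
$$\tfrac{\nu s^2}{4n}-C_0\|h\|_n\le H\Big(\min_{\bar B_1}w+\|h\|_n\Big).\qquad\square$$

Call $\Phi:\mathbb C=\mathbb R^2\to\mathbb R$ *admissible* if it is smooth, concave, and constant near $0$. Then $\Phi$ is maximal at $0$, so its real differential satisfies
$$D\Phi(z)[z]\le\Phi(z)-\Phi(0)\le0.\tag{3}$$
The last inequality is strict if $D\Phi(z)\ne0$. The next lemma removes both the boundary and the potential from the problem.

**Lemma 6.** *Let $u\in C_*(\Omega)$ solve $Lu=g$ and let $\Phi$ be admissible. Then $w=\Phi(u)$ satisfies $\mathcal Pw\le D\Phi(u)[g]$ on all of $\mathbb R^n$.*

*Proof.* Near each point of $\mathbb R^n\setminus\Omega$, the function $w$ is constant and $D\Phi(u)=0$. So it suffices to work in $\Omega$.

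In case (S), $\nabla u\in L^{2n}_{\rm loc}(\Omega)$, so $w\in W^{2,n}_{\rm loc}$. By concavity, (3) and $c\le0$,
$$\mathcal Pw\le a:D^2w+b\cdot\nabla w=D\Phi(u)[g-cu]+\sum_{i,j}a_{ij}D^2\Phi(u)[\partial_iu,\partial_ju]\le D\Phi(u)[g].$$

In case (V), let $w-\varphi$ have a local minimum at $x_0\in\Omega$. The functional $l=D\Phi(u(x_0))$ has the form $l(z)=\operatorname{Re}(\zeta z)$. If $l=0$, then $w$ is maximal at $x_0$. So $\varphi$ has a local maximum there, and $\mathcal P\varphi(x_0)\le0$.

If $l\ne0$, concavity gives $w\le w(x_0)+l(u-u(x_0))$. Hence $l(u)-\varphi$ has a local minimum at $x_0$. By (3), $l(u)<0$ near $x_0$, so $c\,l(u)\ge0$ there. Now (V) yields $\mathcal P\varphi(x_0)\le l(g(x_0))$. $\square$

## 3. The resolvent estimate

**Lemma 7.** *There are $\mu,\eta\in(0,\frac1{16}]$, depending only on $n,\nu,\beta$, with the following property. Let $u\in C_*(\Omega)$ solve $Lu=\lambda u-f$, where $\operatorname{Re}\lambda\ge0$ and $|\lambda|=\mu$. If*
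$$\|\mathfrak b\|_{L^n(B_4)}\le\beta,\qquad \sup_{B_4}|u|\le1,\qquad\|f\|_{L^n(B_4)}\le\eta,$$
*then $|u(0)|\le1-\eta$.*

*Proof.* Take $\kappa$ from Lemma 5. Define $\xi$ by $(2\xi|B_2|)^{1/n}=\kappa/16$, and let $H$ be the corresponding constant in (GL). Put
$$\mu=\frac1{16H(1+|B_4|^{1/n})},\qquad\varepsilon=\frac{\kappa\mu}{16},\qquad\eta=\frac{\varepsilon^2}{7H}.$$
Suppose that $|u(0)|>1-\eta$. After conjugating the equation if necessary, and multiplying it by a constant of modulus one, we may assume that $\operatorname{Im}\lambda\ge0$ and $u(0)\in(1-\eta,1]$. Write $u=u_1+iu_2$.

Fix a smooth, concave, nondecreasing $\chi:\mathbb R\to\mathbb R$ with $\chi(s)=s$ for $s\le\frac12$ and $\chi$ constant on $[\frac34,\infty)$. Then $0\le\chi'\le1$. If $\Psi:\mathbb C\to\mathbb R$ is smooth and concave with $\Psi(0)\ge1$, then $\chi\circ\Psi$ is admissible.

*Step 1: the values of $u$ lie mostly near an arc.* The functions $w_1=\chi(1-u_1)$ and $w_2=\chi(1-|u|^2)$ are nonnegative in $B_4$. By Lemma 6 and $\operatorname{Re}\lambda\ge0$, in $B_4$ we have
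$$\mathcal Pw_1\le\mu+|f|,\quad w_1(0)\le\eta,\qquad\quad\mathcal Pw_2\le2|f|,\quad w_2(0)\le2\eta .$$
Our constants satisfy $H(3\eta+2\mu|B_4|^{1/n})<\frac12$ and $6H\eta<\varepsilon^2$. So (GL) with $r=2$ gives
$$|\{w_1\ge\tfrac12\}\cap B_2|<\xi|B_2|,\qquad|\{w_2\ge\varepsilon^2\}\cap B_2|<\xi|B_2|.$$
Therefore the compact set
$$G=\{x\in\bar B_2:\ u_1(x)\ge\tfrac12,\ \ 1-|u(x)|^2\le\varepsilon^2\}$$
satisfies
$$|B_2\setminus G|^{1/n}\le\kappa/16.\tag{4}$$
Also $0\in G$.

*Step 2: a function that detects the phase.* Let $u_2$ attain its maximum $m$ over $G\cap\bar B_1$ at $x_*$. Choose a smooth $F:\mathbb R\to\mathbb R$ with
$$F'=-1\text{ on }(-\infty,m],\qquad F=0\text{ on }[m+\varepsilon,\infty),\qquad0\le F''\le2/\varepsilon .$$
Then $-1\le F'\le0$ and $0\le F(s)\le(m+\varepsilon-s)^+$. The function
$$\Psi(z)=1-|z|^2+\varepsilon F(\operatorname{Im}z)$$
is concave, and $\Psi(0)\ge1$. Put $w=\chi(\Psi(u))$. Then $w\ge0$ in $B_4$ and
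$$w(x_*)\le2\varepsilon^2.\tag{5}$$
On $G$ we have $\Psi(u)\le\varepsilon^2+3\varepsilon<\frac12$, so $\chi'(\Psi(u))=1$ there.

Since $|D\Psi|\le3$ on the unit disc, Lemma 6 gives $\mathcal Pw\le g$ with $g\le\chi'(\Psi(u))\,Q+3|f|$ in $B_4$, where
$$Q=D\Psi(u)[\lambda u]=-2|u|^2\operatorname{Re}\lambda+\varepsilon F'(u_2)\,(u_2\operatorname{Re}\lambda+u_1\operatorname{Im}\lambda).$$
We bound $Q$ on three sets.

* On all of $B_4$, $Q\le\varepsilon|\lambda u|\le\varepsilon\mu$.
* On $G$ we have $u_1\ge\frac12$, so $Q\le-(\frac12-\varepsilon)\operatorname{Re}\lambda+\frac\varepsilon2F'(u_2)\operatorname{Im}\lambda\le0$.
* On $G\cap B_1$ we also have $F'(u_2)=-1$, so $Q\le-\frac\varepsilon2(\operatorname{Re}\lambda+\operatorname{Im}\lambda)\le-\frac{\varepsilon\mu}2$.

Thus, in $B_2$,
$$g\le-\tfrac{\varepsilon\mu}2\,1_{B_1}+h,\qquad h=2\varepsilon\mu1_{B_2\setminus G}+3|f|.$$
By (4), $\|h\|_{L^n(B_2)}\le2\varepsilon^2+3\eta\le3\varepsilon^2$. Lemma 5 and (5) now give
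$$8\varepsilon^2=\kappa\,\frac{\varepsilon\mu}2\le2\varepsilon^2+3\varepsilon^2,$$
a contradiction. $\square$

**Proof of Theorem 1.** Put $\delta=\eta/(2|B_4|^{1/n})$. Let $\lambda\in\Sigma$, $\ell=|\lambda|^{-1/2}$ and $r=\sqrt\mu\,\ell$. Then $4r\le\ell\le\rho$. We claim that for all $x\in\mathbb R^n$,
$$|u(x)|\le(1-\eta)S,\qquad S:=\sup_{B_\ell(x)}|u|+\frac{2\ell}\eta\|f\|_{L^n(B_\ell(x))}.\tag{6}$$

We may assume $0<S<\infty$. The function $\tilde u(y)=u(x+ry)/S$ solves $\tilde L\tilde u=r^2\lambda\tilde u-\tilde f$ on the rescaled open set. The coefficients of $\tilde L$ are $a$, $rb$ and $r^2c$ evaluated at $x+ry$, and $\tilde f(y)=r^2f(x+ry)/S$. This scaling preserves the $L^n$ norm of the drift. Also $|\tilde u|\le1$ in $B_4$ and $\|\tilde f\|_{L^n(B_4)}\le\eta/2$.

Choose $\lambda'$ with $|\lambda'|=\mu$, $\operatorname{Re}\lambda'\ge0$ and $|\lambda'-r^2\lambda|\le\delta$. Then $\tilde L\tilde u=\lambda'\tilde u-f'$, where $f'=\tilde f+(\lambda'-r^2\lambda)\tilde u$ satisfies $\|f'\|_{L^n(B_4)}\le\eta$. Lemma 7 gives (6).

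Define $\alpha>0$ by $(1-\eta)e^\alpha=1-\eta/2$. Fix $x_0$ and put $\omega(x)=e^{-\alpha|x-x_0|/\ell}$. Since $\omega(x)\le e^\alpha\omega(y)$ for $y\in B_\ell(x)$, (6) implies
$$\|\omega u\|_\infty\le(1-\tfrac\eta2)\|\omega u\|_\infty+\tfrac{2\ell}\eta\|\omega f\|_n .$$
As $u$ is bounded, we get $|u(x_0)|\le4\eta^{-2}\ell\|\omega f\|_n$. This is (1) with $\gamma=n\alpha$.

The $n$-th power of (1) bounds $|u|^n$ by $C\ell^n\,e^{-\gamma|\cdot|/\ell}*|f|^n$. Apply Young's inequality with $1/s=1+n/q-n/p$, and use $\|e^{-\gamma|\cdot|/\ell}\|_s\le C(n,\gamma)\ell^{n/s}$. This gives (2), after enlarging $M$. $\square$

**Proof of Corollary 2.** By (2), $|\lambda|\|u\|_p\le M\|(\lambda-A)u\|_p$ for all $\lambda\in\Sigma$ and $u\in D(A)$. So $\lambda_0$ lies in the resolvent set of $A$. Whenever $\lambda\in\Sigma$ lies in the resolvent set, so does the open disc of radius $|\lambda|/M$ around it. The resolvent set therefore meets $\Sigma$ in a nonempty, relatively open and closed set. Since $\Sigma$ is connected, it is contained in the resolvent set. $\square$

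## 4. Proof of Theorem 3

The compactness construction below is a standard one for measurable coefficients. The boundary argument is the growth lemma method of Landis; compare [CS]. Theorem 1 makes both work on the whole of $\Sigma$.

**Step 1: approximation.** Extend $a$ by $I$ outside $\Omega$ and let $a^k$ be its mollifications, so that $a^k\to a$ a.e. Put $b^k=b1_{\{|b|\le k\}}$ and $c^k=\max(c,-k)$. The resulting operators $L_k$ satisfy (H) with the same constants. Let $\Omega_k\Subset\Omega$ be smooth bounded open sets increasing to $\Omega$.

By [GT, Theorem 9.15], $L_k:W^{2,n}(\Omega_k)\cap W^{1,n}_0(\Omega_k)\to L^n(\Omega_k)$ is an isomorphism. So $\lambda-L_k$ is Fredholm of index zero. For $\lambda\in\Sigma$ it is injective by Theorem 1, hence bijective.

Let $X=L^n(\Omega)+L^\infty(\Omega)$; it contains $L^p(\Omega)$ for $n\le p\le\infty$. For $f\in X$ define
$$R_k(\lambda)f=(\lambda-L_k)^{-1}(f|_{\Omega_k})\in C_0(\Omega_k).$$
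These operators satisfy (1), (2) and the resolvent identity. For real $\lambda\in\Sigma$, the maximum principle gives $R_k(\lambda)\ge0$ and $\lambda R_k(\lambda)1\le1$. By (1) and dominated convergence,
$$\sup_j\|f_j\|_\infty<\infty,\ \ f_j\to0\text{ a.e.}\quad\Longrightarrow\quad\sup_k|R_k(\lambda)f_j|\to0\text{ locally uniformly}.\tag{7}$$

**Step 2: compactness.** Fix $\lambda\in\Sigma$ and $f\in X$. The functions $u_k=R_k(\lambda)f$ are uniformly bounded. If $v$ is the real or imaginary part of $u_k$, then in $\Omega_k$
$$\mathcal P(\pm v)\le g:=(|\lambda|+|c|)\sup_j\|u_j\|_\infty+|f|\in L^n_{\rm loc}(\Omega).$$
Let $B_{2r}\Subset\Omega_k$ with $2r\le\rho$. One of $v-\inf_{B_{2r}}v$ and $\sup_{B_{2r}}v-v$ is at least $\frac12\operatorname{osc}_{B_{2r}}v$ on half of $B_r$. So (GL) gives
$$\operatorname{osc}_{B_r}v\le\big(1-\tfrac1{2H}\big)\operatorname{osc}_{B_{2r}}v+r\|g\|_{L^n(B_{2r})}.$$
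By iteration, $(u_k)$ is equicontinuous on compact subsets of $\Omega$.

Pass to a diagonal subsequence along which $R_k(\lambda)f$ converges locally uniformly in $\Omega$, for $\lambda$ and $f$ in countable dense subsets of $\Sigma$ and $L^n(\Omega)$. Convergence extends to all $f\in L^n$ by (2). It extends to $f\in L^\infty$ by (7), applied to $f1_{\{|x|>j\}}$. It then extends to all $\lambda\in\Sigma$ by the resolvent identity.

Call the limit $R(\lambda)f$. It inherits (1), (2), and, for real $\lambda$, positivity and $\lambda R(\lambda)1\le1$. Applying (7) to $f_j=R_j(\lambda')f-R(\lambda')f$ shows that $R_k(\lambda)R_k(\lambda')f\to R(\lambda)R(\lambda')f$ pointwise. So $R$ satisfies the resolvent identity on $X$.

**Step 3: proof of (a).** Let $\varphi\in C_c^\infty(\Omega)$. For large $k$ we have $R_k(\lambda)(\lambda\varphi-L_k\varphi)=\varphi$, and $L_k\varphi\to L\varphi$ in $L^n$. Hence
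$$\lambda R(\lambda)\varphi-\varphi=R(\lambda)L\varphi.\tag{8}$$
By (2), the right side is $O(\lambda^{-1/2})$ in each $L^p$, $n\le p\le\infty$, as $\lambda\to+\infty$. By density, $\lambda R(\lambda)f\to f$ in $L^p$ for $f\in L^p$, $p<\infty$, and uniformly for $f\in C_0(\Omega)$.

Next, $R(\lambda)$ is injective on $X$. Indeed, if $R(\lambda)f=0$ for one $\lambda$, then this holds for all $\lambda\in\Sigma$. Let $B\subset\Omega$ be an open ball. As $\lambda\to+\infty$, $\lambda R(\lambda)(f1_B)\to f1_B$ in $L^n$, while $\lambda R(\lambda)(f1_{\Omega\setminus B})\to0$ pointwise in $B$ by (1). So $f=0$ a.e. in $B$.

An injective pseudo-resolvent is a resolvent. Thus $R(\lambda)|_{L^p}=(\lambda-A_p)^{-1}$ for an operator $A_p$. The assertions in (a) follow from (2), (8) and the properties of $R$ just established.

**Step 4: boundary values.** Assume (D). Let $z\in\partial\Omega$, let $u_k$ be as in Step 2, and put
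$$m(r)=\sup_k\sup_{B_r(z)}|u_k|.$$
There are $\xi\in(0,1)$ and arbitrarily small radii $r$ with $|B_r(z)\setminus\Omega|\ge\xi|B_r|$. Fix such an $r$ with $2r\le\min(1,\rho)$.

For $\epsilon>0$ choose a smooth convex $\phi$ on $[0,\infty)$ that vanishes near $0$, with $0\le\phi'\le1$ and $s-\epsilon\le\phi(s)\le s$. The function $w=m(2r)-\phi(|u_k|)$ is nonnegative in $B_{2r}(z)$ and equals $m(2r)$ outside $\Omega$. Lemma 6, applied to $L_k$ on $\Omega_k$, gives $\mathcal Pw\le|\lambda u_k-f|$. Apply (GL) and let $\epsilon\to0$. We obtain
$$m(r)\le(1-H^{-1})\,m(2r)+Cr,$$
with $H$ and $C$ independent of $r$. Since $m$ is bounded and monotone, $m(0+)=0$. Therefore $R(\lambda)X\subset C_*(\Omega)$.

If $f\in C_0(\Omega)$, then (1) also shows that $\sup_k|u_k(x)|\to0$ as $|x|\to\infty$. Hence $R(\lambda)C_0(\Omega)\subset C_0(\Omega)$. With Step 3, this shows that $A_0$ is densely defined and $\Sigma$-sectorial. By the exponential formula, its semigroup is positive and contractive.

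**Step 5: the rest of (b).** Fix a real $\lambda\in\Sigma$. All operators involved preserve real functions, so it suffices to treat real $u$.

Let $u\in D(L_{C_0(\Omega)})$, $f=\lambda u-Lu$ and $u_k=R_k(\lambda)f$. Fix $j$. We have $b\cdot\nabla u=Lu-a:D^2u-cu\in L^n(\Omega_j)$. So, by dominated convergence,
$$(\lambda-L_k)(u-u_k)=(L-L_k)u\to0\quad\text{in }L^n(\Omega_j).$$
The constant in Aleksandrov's maximum principle [GT, Theorem 9.1] on $\Omega_j$ is independent of $k$. Hence
$$\sup_{\Omega_j}|u-R(\lambda)f|\le\sup_{\partial\Omega_j}|u-R(\lambda)f|.$$
Both functions lie in $C_0(\Omega)$, so letting $j\to\infty$ gives $u=R(\lambda)f$. Thus $A_0$ extends $L_{C_0(\Omega)}$.

Now let $b$ be bounded. Let $f\in C_0(\Omega)$ be real, $u=R(\lambda)f$ and $g=A_0u=\lambda u-f$. By linearity it suffices to check (V) with $\zeta=1$. Suppose it fails for $\varphi$ at $x_0$. Replace $\varphi$ by $\varphi-|x-x_0|^4$. Then, on a small ball $B\Subset\Omega$ centred at $x_0$,
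$$a:D^2\varphi+b\cdot\nabla\varphi+cu-g\ge0\text{ a.e.},\qquad(u-\varphi)(x_0)<\min_{\partial B}(u-\varphi).$$
For large $k$,
$$a^k:D^2(u_k-\varphi)+b\cdot\nabla(u_k-\varphi)=\lambda u_k-f-c^ku_k-a^k:D^2\varphi-b\cdot\nabla\varphi .$$
The right side converges in $L^n(B)$ to a nonpositive function. In the limit, (ABP) gives $(u-\varphi)(x_0)\ge\min_{\partial B}(u-\varphi)$, a contradiction.

**Step 6: proof of (c).** For small balls $B_{2r}\Subset\Omega$ and large $k$, the interior estimate
$$\|v\|_{W^{2,n}(B_r)}\le C\big(\|a^k:D^2v+b^k\cdot\nabla v\|_{L^n(B_{2r})}+\|v\|_{L^n(B_{2r})}\big)$$
holds with $C$ independent of $k$. For VMO coefficients this follows from [CFL], since mollification does not increase the VMO modulus. For $n=2$, use the classical inequality
$$\nu^2|Y|^2+2\det Y\le\nu^{-2}(a^k:Y)^2$$
for real symmetric $Y$, together with $\int\det D^2v=0$ for real compactly supported $v$. In both cases, cutoff terms and the locally bounded drift are absorbed by interpolation, as in the proof of [GT, Theorem 9.11].

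So, for $f\in X$, the sequence $u_k=R_k(\lambda)f$ converges weakly in $W^{2,n}_{\rm loc}(\Omega)$ to $u=R(\lambda)f$. Locally, $a^k\to a$ and $b^k\to b$ boundedly a.e., and $c^ku_k\to cu$ in $L^n$. Hence $\lambda u-Lu=f$ a.e. By Step 4, $u\in C_*(\Omega)$.

Thus $A_0$ and $A_p$ are restrictions of the corresponding strong realizations $L_E$. Since $\lambda-A_0$ and $\lambda-A_p$ are surjective, and $\lambda-L_E$ is injective by Theorem 1, equality holds. $\square$

## 5. Proof of Theorem 4

Here $\rho=\infty$, and all constants depend only on $n,\nu,p$. A family of operators on $L^p$ is *$\ell^s$-bounded* if, for all finite choices $T_1,\dots,T_N$ from the family, the maps $(f_j)\mapsto(T_jf_j)$ are uniformly bounded on $L^p(\ell^s_N)$. For $s=2$ this is equivalent to R-boundedness.

By Weis's theorem [We], a bounded holomorphic semigroup on $L^p$, $1<p<\infty$, has maximal $L^q$-regularity if $\{\lambda R(\lambda):\lambda\in i\mathbb R\setminus\{0\}\}$ is $\ell^2$-bounded. By Fatou's lemma, it suffices to prove this bound for $R_k$, uniformly in $k$.

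Let $T_k$ be the semigroup on $L^p(\Omega_k)$ with resolvent $R_k$. By Theorem 1, the family $\{T_k(z):|\arg z|\le\delta/2\}$ is uniformly bounded. By Fubini's theorem it is therefore $\ell^p$-bounded.

We next show that $\{T_k(t):t>0\}$ is $\ell^1$-bounded. Let $S_k$ be the semigroup of $a^k:D^2$ on $\mathbb R^n$, with kernel $\Gamma$. Since $c^k\le0$, the maximum principle shows that its resolvent dominates $R_k(\lambda)$ for large real $\lambda$. By the exponential formula, $|T_k(t)f|\le S_k(t)|f|$.

We use [Es, Theorems 1.1 and 1.2], also stated in [EHH]. There is a doubling weight $W=W_k$ such that, for all balls $B$,
$$\Big(\frac1{|B|}\int_BW^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le\frac C{|B|}\int_BW,\qquad\Gamma(t,x,y)\le\frac{C\,W(y)}{W(B_{\sqrt t}(y))}\,e^{-|x-y|^2/(Ct)}.$$
All constants here, including the doubling constant, depend only on $n,\nu$. Let $\mathcal M_W$ be the maximal operator of the measure $W\,dx$. Summing over dyadic annuli gives, for $g\ge0$,
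$$\sup_{t>0}S_k(t)^*g\le C\,W\mathcal M_W(g/W).$$
The $A_{p'}$ characteristic of the weight $W^{p'-1}$ with respect to the measure $W\,dx$ equals
$$\sup_B\Big(\frac1{|B|}\int_BW^{p'}\Big)\Big(\frac1{|B|}\int_BW\Big)^{-p'} .$$
It is bounded because $p'\le n/(n-1)$. Muckenhoupt's theorem for doubling measures [Ca] therefore gives $\|W\mathcal M_W(g/W)\|_{p'}\le C\|g\|_{p'}$. Consequently
$$\int g\sum_j|T_k(t_j)f_j|\le\int\Big(\sum_j|f_j|\Big)\sup_tS_k(t)^*g\le C\Big\|\sum_j|f_j|\Big\|_p\|g\|_{p'},$$
which is the $\ell^1$-bound.

Now fix $t_j>0$ and real $\phi_j$ with $|\phi_j|\le\delta/2$. Consider the bounded holomorphic family
$$(f_j)\mapsto\big(T_k(t_je^{i\phi_j\zeta})f_j\big),\qquad0\le\operatorname{Re}\zeta\le1.$$
It is uniformly bounded on $L^p(\ell^1_N)$ for $\operatorname{Re}\zeta=0$, and on $L^p(\ell^p_N)$ for $\operatorname{Re}\zeta=1$. Stein interpolation at $\zeta=p'/2\in(\frac12,1]$ gives a uniform bound on $L^p(\ell^2_N)$. So $\{T_k(z):|\arg z|\le\delta/4\}$ is $\ell^2$-bounded.

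Finally, for $\lambda=\pm is$ with $s>0$, and $\omega=e^{\mp i\delta/4}$,
$$\lambda R_k(\lambda)=\int_0^\infty\lambda\omega e^{-\lambda\omega t}\,T_k(\omega t)\,dt.$$
The scalar factor has $L^1$ norm $1/\sin(\delta/4)$. Such averages preserve R-boundedness [KW, Section 2], which completes the proof. $\square$

## 6. Sharpness

**Proposition 8.**

**(a)** *For every $\vartheta>0$ there is a bounded, uniformly elliptic $a\in C^\infty(B_1)$ such that $L=a:D^2$ has the following property. There are $0\ne u_j\in C_c^\infty(B_1)$ and $\lambda_j$ with $|\lambda_j|\to\infty$, $|\arg\lambda_j|\le\frac\pi2+\vartheta$ and*
$$\|\lambda_ju_j-Lu_j\|_\infty=o\big(|\lambda_j|\|u_j\|_\infty\big).\tag{9}$$
*So the angle of holomorphy on $C_0(B_1)$ can be arbitrarily small.*

**(b)** *There is $b\in C^\infty(B_1)\cap\bigcap_{q<n}L^q(B_1)$ such that $L=\Delta+b\cdot\nabla$ satisfies (9) with purely imaginary $\lambda_j\to\infty$. So no extension of $L|_{C_c^\infty}$ generates a holomorphic semigroup on $C_0(B_1)$.*

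**(c)** *For each $p\in[1,n)$ there is a bounded, uniformly elliptic $a$ on $\mathbb R^n$ such that, for every $\lambda>0$, no estimate $\|u\|_p\le C\|\lambda u-a:D^2u\|_p$ holds on $C_c^\infty(\mathbb R^n)$.*

*Proof.* Fix disjoint balls $B_{2r_j}(y_j)\Subset B_1$, with $r_j\le2^{-j}$, that converge to a boundary point. Fix a radial $\psi\in C_c^\infty(B_1)$ with $\psi(0)=1$.

(a) For large $N$ let $s=\tanh x_2$ and
$$L^\circ=a^\circ:D^2=(s^2+N^{-3/2})\partial_{11}+2s\,\partial_{12}+\sum_{i\ge2}\partial_{ii}.$$
This operator is uniformly elliptic on $\mathbb R^n$. Put $\sigma=\frac12(-1+\sqrt{1-4iN})$. Then $\sigma(\sigma+1)=-iN$, $\operatorname{Re}\sigma>0$ and $|\sigma|\le\sqrt N$. Let
$$U=e^{iN(x_1-\log\cosh x_2)}h(x_2),\qquad h=\cosh^{-\sigma}.$$
On functions of $x_1,x_2$ we have
$$L^\circ=(\partial_2+s\partial_1)^2+N^{-3/2}\partial_{11}-s'\partial_1.$$
The field $\partial_2+s\partial_1$ annihilates $x_1-\log\cosh x_2$, and $h''=(\sigma^2-\sigma(\sigma+1)s')h$. Hence
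$$L^\circ U=\Lambda U,\qquad\Lambda=\sigma^2-\sqrt N=-iN-\sigma-\sqrt N.$$
Fix $N$ so large that $|\arg\Lambda|\le\frac\pi2+\vartheta$. Since $U$ and $\nabla U$ are bounded, $U_j=\psi(\cdot/j)U$ satisfies $\|(\Lambda-L^\circ)U_j\|_\infty=O(1/j)$ and $U_j(0)=1$.

Set $a(x)=a^\circ(j(x-y_j)/r_j)$ on $B_{r_j}(y_j)$. Join this to $I$ by smooth convex combinations inside $B_{2r_j}(y_j)$, and set $a=I$ elsewhere. Then $u_j(x)=U_j(j(x-y_j)/r_j)$ and $\lambda_j=(j/r_j)^2\Lambda$ satisfy (9).

(b) Let $Jx=(-x_2,x_1,0,\dots,0)$ and $v=(x_1+ix_2)\psi$, so that $Jx\cdot\nabla v=iv$. Put $b=jr_j^{-2}J(x-y_j)$ on $B_{r_j}(y_j)$, cut off smoothly inside $B_{2r_j}(y_j)$, and $b=0$ elsewhere. Then $\int|b|^q\le C\sum_jj^qr_j^{n-q}<\infty$ for $q<n$. With $u_j=v((x-y_j)/r_j)$ and $\lambda_j=i\,j\,r_j^{-2}$, we get $(\lambda_j-L)u_j=-\Delta u_j=O(r_j^{-2})$. This proves (9).

(c) We use the classical radial coefficients of Gilbarg and Serrin. Choose $d\in(1,2)$ with $pd<n$, and put
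$$a=\epsilon I+(1-\epsilon)\frac{x\otimes x}{|x|^2},\qquad\epsilon=\frac{d-1}{n-1}.$$
On radial functions, $a:D^2u=u''+\frac{d-1}ru'$. Let $s=1-d/2$ and $u=r^sK_s(\sqrt\lambda\,r)$, where $K_s$ is the modified Bessel function. Then $a:D^2u=\lambda u$ for $r>0$, and $u$ decays exponentially together with its derivatives.

Near $0$, $u$ is bounded, $|\nabla u|=O(r^{1-d})$ and $|D^2u|=O(r^{-d})$. So $0\ne u\in W^{2,p}(\mathbb R^n)$. Approximating $u$ in $W^{2,p}$ by test functions rules out the estimate. $\square$
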